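\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\tensor}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sW}{{\mathcal W}}

\begin{document}

\title[Stability of syzygy bundles on flag varieties]
{Stability of syzygy bundles on flag varieties in all characteristics}
\author{Claude}
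\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of any characteristic. To a
globally generated line bundle $L$ on a smooth projective variety $X$ one
attaches the syzygy bundle $\sV_L$, defined by the exact sequence
\begin{equation}\label{e1}
0\lra \sV_L\lra H^0(X,L)\tensor\sO_X\lra L\lra 0 .
\end{equation}
Stability and semistability will always refer to slopes.

For $X=\bP^n_k$ and $L=\sO(d)$, in characteristic $0$, the bundle $\sV_L$ is
semistable by Flenner \cite{F} and, for $n\geq 2$, stable by Paoletti
\cite{P}. In characteristic $p>0$, Trivedi \cite[Theorem~1.2]{T} proved
stability for $n=2$, and for $n\geq 3$ under conditions on the $p$-adic
expansion of $d$. Her method for $n\geq 3$ is to write $\bP^n_k=G/P$ and to
estimate the degrees of the homogeneous subbundles. Semistability for all
$n$, $d$ and $p$ is due to Brenner \cite[Corollary~7.1]{B}, and
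\cite[Theorem~1]{C} contains the following result (the case $d=1$ being
classical).

\begin{thm}[Coand\u a]\label{t0}
For $n\geq 2$ and $d\geq 1$, the syzygy bundle of $\sO_{\bP^n_k}(d)$ is
stable in every characteristic.
\end{thm}

It is natural to ask whether this is a property of all the varieties $G/P$.
By a \emph{flag variety} we mean a quotient $G/P$ of a connected semisimple
group by a (reduced) parabolic subgroup.

\vspace{5pt}
{\it Is $\sV_L$ stable with respect to $L$, for every ample line bundle $L$
on every flag variety of dimension at least two?}
\vspace{5pt}

In characteristic $0$ and Picard rank one the answer is yes, by Jiang and
Ren \cite{JR}; see also Sarkar \cite{S}. For $\bP^1\times\bP^1$ see
\cite{TZ}. Rekuski \cite{R}, in his work on the conjecture of Ein,
Lazarsfeld and Mustopa \cite{ELM}, proved stability for all sufficiently
high powers of $L$, on any smooth projective variety of dimension at least
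two. As far as we know, the question has remained open for arbitrary $L$ in
higher Picard rank, even over the complex numbers.

The difficulty is the following. By Green's vanishing theorem \cite{G}, on
which Coand\u a's proof rests, a subsheaf of $\sV_L$ with determinant
$A^{-1}$ has rank less than $h^0(A)$. In Picard rank one this is enough. In
higher Picard rank, $A$ can have smaller degree than $L$ and yet more
sections, and then the bound says nothing. An example is
$L=\sO(1,2a,2a)$ and $A=\sO(0,3a-1,3a)$ on $(\bP^1)^3$, for $a\geq 6$.

Our main result answers the question with no condition on the group, the
parabolic subgroup, the line bundle or the characteristic.

\begin{thm}\label{t1}
Let $X$ be a flag variety of dimension $n\geq 2$, let $L$ be an ample line
bundle on $X$, and put $N=\rank\sV_L=h^0(X,L)-1$. Then the following hold.
\begin{enumerate}
\item $\sV_L$ is $L$-stable.
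\item If $\operatorname{char}k>0$, then $\sV_L$ is strongly $L$-stable, that
is, all its Frobenius pullbacks are $L$-stable.
\item $\sV_L$ is cohomologically $L$-stable, that is,
$$H^0\bigl(X,\textstyle\bigwedge^r\sV_L\tensor A\bigr)=0$$
for all $0<r<N$ and all line bundles $A$ with
$A\cdot L^{n-1}\leq (r/N)L^n$.
\end{enumerate}
\end{thm}

The polarization cannot be arbitrary: whenever $X$ has Picard rank at least
two, $\sV_L$ is unstable for some polarization (Remark~\ref{r1}).

In place of Green's bound we use a sharp estimate for the sections of a
semistable sheaf. Let $B\subseteq G$ be a Borel subgroup and let $\rho$ be
half the sum of the positive roots. We identify weights with divisor classes
on $G/B$, so that the dominant weights are the nef classes. For a rational
weight $\nu$ and a root $\alpha$, write
$\nu_\alpha=\langle\nu,\alpha^\vee\rangle$, and let
$$\chi(\nu)=\prod_{\alpha>0}\Bigl(1+\frac{\nu_\alpha}{\rho_\alpha}\Bigr)$$
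be Weyl's dimension polynomial.

\begin{proposition}\label{p1}
Let $Y=G/B$ have dimension $m$, let $\nu$ be a dominant rational weight, and
put $H=\nu+\rho$. If $\sE$ is an $H$-semistable torsion free sheaf on $Y$
with $\mu_H(\sE)\leq \nu\cdot H^{m-1}$, then
$$h^0(Y,\sE)\leq \rank(\sE)\,\chi(\nu).$$
\end{proposition}

When $\nu$ is integral, equality holds for the line bundle of class $\nu$.
The proposition has a consequence in which no polarization appears.

\begin{cor}\label{c1}
Let $\sQ$ be a vector bundle of rank $u\geq 1$ on a flag variety $X$,
generated by a subspace $T\subseteq H^0(X,\sQ)$, and put $d=(\dim T)/u$.
Suppose that every subspace $T'\subseteq T$ generates a subsheaf of rank at
least $(\dim T')/d$. Then
$$d\leq \chi\bigl(c_1(\sQ)/u\bigr).$$
\end{cor}

The proof of Theorem~\ref{t1} runs as follows. As in \cite{F} and \cite{T},
it suffices to consider homogeneous subbundles $\sW\subset\sV_L$. As in
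\cite{Bu} and \cite{R}, we bound the rank of $\sW$ by counting sections of
$\sQ=(H^0(X,L)\tensor\sO_X)/\sW$. We filter $\sQ$ so that
Corollary~\ref{c1} applies to each graded piece. If the first piece has rank
at most $n$, its degree is already at least that of $L$. If it has larger
rank, then every piece has few sections relative to its rank, and
Corollary~\ref{c1} is needed only for weights lying below that of $L$, where
an elementary inequality applies. No description of the submodules of
$H^0(X,L)$ is required, and this is why the $p$-adic expansion of the weight
plays no role.

\begin{remark}
In characteristic $p$ there are also projective homogeneous spaces with
nonreduced stabilizers. Weyl's formula does not apply to them, and we make no
claim about them.
\end{remark}

\section{Semistable sheaves on flag varieties}

We may take $G$ simply connected and $B\subseteq P$. Let $X=G/P$ have
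dimension $n$. Let $\Phi_X$ be the set of positive roots which are not roots
of the Levi factor of $P$, so that $|\Phi_X|=n$. The group $\Pic X$ has as a
basis the fundamental weights attached to the simple roots in $\Phi_X$. A
class $\nu\in\Pic X$ has $\nu_\alpha=0$ for all positive roots
$\alpha\notin\Phi_X$. The corresponding line bundle $L_\nu$ is globally
generated if and only if $\nu$ is dominant. It is ample, and then very
ample, if and only if $\nu_\alpha>0$ for all $\alpha\in\Phi_X$.

By Kempf's vanishing theorem and Weyl's formula (see \cite[II.4, II.5]{J}),
for dominant $\nu\in\Pic X$ the higher cohomology of $L_\nu$ vanishes and
$h^0(X,L_\nu)=\chi(\nu)$. Comparing leading terms gives the intersection
number
\begin{equation}\label{e2}
\nu^n=n!\prod_{\alpha\in\Phi_X}\frac{\nu_\alpha}{\rho_\alpha}.
\end{equation}
Differentiating, we obtain, for $\nu,H\in(\Pic X)_\bQ$ with $H$ ample,
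\begin{equation}\label{e3}
\frac{\nu\cdot H^{n-1}}{H^n}
=\frac1n\sum_{\alpha\in\Phi_X}\frac{\nu_\alpha}{H_\alpha}.
\end{equation}

In characteristic $p$, let $F$ denote the absolute Frobenius morphism. We
shall use the following known results.

\begin{enumerate}
\item[(a)] (Mehta and Ramanathan \cite[Theorem~2.1]{MR}.) On a smooth
polarized variety in characteristic $p$ with $\mu_{\max}(\Omega^1)\leq 0$,
Frobenius pullback preserves semistability. If $\mu_{\max}(\Omega^1)<0$, it
also preserves stability.

\item[(b)] (Ramanan and Ramanathan \cite{RR}; see also
\cite[Theorem~6.1]{L1}.) Tensor products and exterior powers of strongly
semistable bundles are semistable. In characteristic $0$ the same holds for
semistable bundles.

\item[(c)] (Andersen \cite{A}, Haboush \cite{H}; see
\cite[II.3.18--3.19]{J}.) In characteristic $p$, for $q=p^e$, the bundle
$F^e_*L_{(q-1)\rho}$ on $G/B$ is trivial of rank $q^{\dim G/B}$.

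\item[(d)] (The Le Potier--Simpson estimate, proved in all characteristics by
Langer \cite[Theorem~3.3]{L2}.) Let $A$ be a very ample divisor on a smooth
projective variety $Y$ of dimension $m$, and let $r\geq 1$. There is a
constant $c=c(Y,A,r)$ such that
$$h^0(Y,\sG)\leq r\,\frac{A^m}{m!}\,(t+c)^m$$
for all $t\geq 0$ and all $A$-semistable torsion free sheaves $\sG$ of rank
$r$ with $\mu_A(\sG)\leq tA^m$.

\item[(e)] (Green \cite[3.a.1]{G}; see \cite[Lemma~1.2]{C} for a proof in any
characteristic.) For a line bundle $A$ and $r\geq h^0(A)$, one has
$H^0(\bigwedge^r\sV_L\tensor A)=0$.
\end{enumerate}

A flag variety satisfies $\mu_{\max}(\Omega^1)<0$ for every polarization.
Indeed, its tangent bundle is globally generated, so $\Omega^1$ embeds in a
trivial bundle. A reflexive subsheaf of a trivial bundle has degree at most
$0$, and is trivial if its degree is $0$. But a flag variety is rational, so
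it has no nonzero global $1$-form. Thus both parts of (a) apply.

\vspace{5pt}
\noindent{\it Proof of Proposition~\ref{p1}}.\quad
Suppose first that $\operatorname{char}k=p>0$. We rescale by Frobenius, as in
the proofs of Kempf's theorem in \cite{A} and \cite{H}; this removes the
constant $c$ from (d). Let $r=\rank\sE$, and for $q=p^e$ put
$$\sE_q=F^{e*}\sE\tensor L_{(q-1)\rho}.$$
By (c) and the projection formula,
$$h^0(Y,\sE_q)=q^m\,h^0(Y,\sE).$$
The sheaf $\sE_q$ is torsion free of rank $r$, and it is $H$-semistable by
(a). Moreover
$$\mu_H(\sE_q)\leq \bigl(q\nu+(q-1)\rho\bigr)\cdot H^{m-1}\leq qH^m.$$
Choose an integer $a>0$ such that $A=aH$ is integral and very ample. Then
$\mu_A(\sE_q)\leq (q/a)A^m$, so (d) gives
$$q^m\,h^0(Y,\sE)\leq r\,\frac{H^m}{m!}\,(q+ac)^m,$$
with $c$ independent of $q$. Divide by $q^m$ and let $q\to\infty$. Using
(\ref{e2}) on $Y$, we find
$$h^0(Y,\sE)\leq r\,\frac{H^m}{m!}
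=r\prod_{\alpha>0}\frac{\nu_\alpha+\rho_\alpha}{\rho_\alpha}=r\,\chi(\nu).$$

Now let $\operatorname{char}k=0$. The variety $Y$ and its line bundles are
defined over $\mathbf Z$. Spread $\sE$ out to a flat family over a finitely
generated subring $R\subset k$. Being torsion free and semistable on
geometric fibres is an open condition. So there is a geometric fibre over a
closed point of $\operatorname{Spec}R$ on which the hypotheses of the
proposition hold. The bound holds on that fibre, and hence for $\sE$ by upper
semicontinuity of $h^0$. \hfill$\Box$

\vspace{5pt}
\noindent{\it Proof of Corollary~\ref{c1}}.\quad
The rational weight $\nu=c_1(\sQ)/u$ is dominant, since $\sQ$ is globally
generated. Let $\pi:Y=G/B\to X$ be the projection and put $H=\nu+\rho$. Let
$\sE=\pi^*\sQ/\sK$ be the last quotient in the Harder--Narasimhan filtration
of $\pi^*\sQ$ with respect to $H$. It is $H$-semistable and
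$$\mu_H(\sE)\leq\mu_H(\pi^*\sQ)=\nu\cdot H^{m-1}.$$
Let $T'$ be the kernel of $T\to H^0(Y,\sE)$. The subsheaf of $\sQ$ generated
by $T'$ has rank at most $\rank\sK$, so $\dim T'\leq d\rank\sK$ by
hypothesis. Hence
$$h^0(Y,\sE)\geq \dim T-\dim T'\geq d\,(u-\rank\sK)=d\rank\sE,$$
and Proposition~\ref{p1} gives $d\leq\chi(\nu)$. \hfill$\Box$

\section{Homogeneous subbundles}

From now on $X=G/P$ has dimension $n\geq 2$ and $L=L_\lambda$ is ample. We put
$V=H^0(X,L)$, so that $\dim V=\chi(\lambda)=N+1$. We normalize degrees by
setting, for $\nu\in(\Pic X)_\bQ$,
$$\delta(\nu)=\frac{\nu\cdot L^{n-1}}{L^n}
=\frac1n\sum_{\alpha\in\Phi_X}\frac{\nu_\alpha}{\lambda_\alpha},$$
and we write $\delta(\sE)=\delta(c_1(\sE))$ for a sheaf $\sE$. Thus
$\delta(L)=1$ and $\delta(\sV_L)=-1$.

The sequence (\ref{e1}) is $G$-equivariant. Since $G$ acts transitively on
$X$, a $G(k)$-invariant subsheaf of an equivariant bundle is a subbundle. We
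call such subbundles homogeneous.

We need three lemmas. The first is numerical.

\begin{lemma}\label{l1}
Let $\nu\in(\Pic X)_\bQ$ satisfy $0\leq\nu_\alpha\leq\lambda_\alpha$ for all
$\alpha\in\Phi_X$. If $\nu\neq 0$ and $\nu\neq\lambda$, then
$$\chi(\nu)-1<N\,\delta(\nu).$$
\end{lemma}

\begin{proof}
For $\alpha\in\Phi_X$ put $c_\alpha=\lambda_\alpha/\rho_\alpha$. Then
$\prod_{\alpha\in\Phi_X}(1+c_\alpha)=N+1$.

If $X$ has Picard rank one, then $\nu=t\lambda$ with $0<t<1$. The polynomial
$\chi(t\lambda)=\prod(1+c_\alpha t)$ has positive coefficients and degree
$n\geq 2$, so it is strictly convex on $[0,1]$. Therefore
$\chi(t\lambda)<1+tN$, as required.

Suppose that the Picard rank is at least two. The integer $\rho_\alpha$ is the
height of the coroot $\alpha^\vee$. List these integers, for
$\alpha\in\Phi_X$, as $h_1\leq h_2\leq\cdots\leq h_n$. Since $\Phi_X$
contains two simple roots, $h_1=h_2=1$. A positive coroot can be reached from
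any simple coroot in its support by adding simple coroots one at a time, all
the partial sums being coroots. Hence the sequence $(h_i)$ has no gaps, and
$$h_i\leq i-1\qquad\text{for } 2\leq i\leq n.$$
Let $S\subset\Phi_X$ have $s$ elements, where $0<s<n$. As
$c_\alpha\geq 1/\rho_\alpha$, we get
$$\prod_{\alpha\in\Phi_X\setminus S}(1+c_\alpha)
\geq\prod_{i=s+1}^n\Bigl(1+\frac1{h_i}\Bigr)
\geq\prod_{i=s+1}^n\frac{i}{i-1}=\frac ns ,$$
that is,
\begin{equation}\label{e4}
\prod_{\alpha\in S}(1+c_\alpha)\leq \frac sn\,(N+1).
\end{equation}
Now consider, on the cube $[0,1]^{\Phi_X}$, the function
$$f(x)=1+\frac Nn\sum_\alpha x_\alpha-\prod_\alpha(1+c_\alpha x_\alpha).$$
It vanishes at $(0,\ldots,0)$ and at $(1,\ldots,1)$. Any other vertex is the
indicator vector $\mathbf 1_S$ of a set $S$ as above, and (\ref{e4}) gives
$f(\mathbf 1_S)\geq 1-s/n>0$. Since $f$ is affine in each variable,
$$f(x)=\sum_{S\subseteq\Phi_X}f(\mathbf 1_S)\prod_{\alpha\in S}x_\alpha
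\prod_{\alpha\notin S}(1-x_\alpha).$$
As $n\geq 2$, it follows that $f$ is positive at every point of the cube
other than $(0,\ldots,0)$ and $(1,\ldots,1)$. Take
$x_\alpha=\nu_\alpha/\lambda_\alpha$.
\end{proof}

The second lemma holds on any smooth projective variety. It uses the fact
that a syzygy bundle acquires sections on a linear section of $X$, which also
plays a role in \cite{Ca} and \cite{ELM}.

\begin{lemma}\label{l2}
Let $T\subseteq V$ be a base point free subspace. Suppose that its evaluation
map factors as
$$T\tensor\sO_X\lra\sQ\lra L,$$
where the first map is surjective and $\sQ$ is a vector bundle of rank at most
$n$. Then $\delta(\sQ)\geq 1$.
\end{lemma}

\begin{proof}
Let $\sK=\ker(\sQ\to L)$, a vector bundle of rank $l\leq n-1$. We must show
that $c_1(\sK)\cdot L^{n-1}\geq 0$, and we may assume that $l\geq 1$. The
bundle $\sK$ is a quotient of $\sV_T=\ker(T\tensor\sO_X\to L)$. Put
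$$Z=\{(x,s_1,\ldots,s_l)\in X\times T^l \mid s_1(x)=\cdots=s_l(x)=0\}.$$
This is the total space of $\sV_T^{\oplus l}$, so it is irreducible of
dimension $\dim T^l+n-l$. At a point of $Z$, each $s_i$ has an image
$\bar s_i$ in the fibre of $\sK$ at $x$. Thus
$\sigma=\bar s_1\wedge\cdots\wedge\bar s_l$ is a section of the pullback of
$\det\sK$ to $Z$. It is not identically zero, because $\sV_T\to\sK$ is
surjective. So its zero locus $Z'$ has dimension at most
$\dim T^l+n-l-1$.

Take a general $s=(s_1,\ldots,s_l)\in T^l$. Since $T$ is base point free, the
zero scheme $Z_s\subset X$ of $s$ has pure dimension $n-l\geq 1$, and its
cycle represents $L^l$. The fibre of $Z'$ over $s$ has dimension at most
$n-l-1$. Hence $\sigma$ restricts to a nonzero section of $\det\sK$ on every
reduced irreducible component of $Z_s$. As $L$ is ample,
$$c_1(\sK)\cdot L^{n-1}=c_1(\sK)\cdot L^{n-l-1}\cdot[Z_s]\geq 0.\qedhere$$
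\end{proof}

The third lemma is the usual Harder--Narasimhan construction, applied to the
number of sections per unit of rank.

\begin{lemma}\label{l3}
Let $\sW\subseteq\sV_L$ be a homogeneous subbundle and let
$\sQ=(V\tensor\sO_X)/\sW$. There are $G$-submodules
$$0=T_0\subset T_1\subset\cdots\subset T_s=V,$$
generating subbundles $0=\sQ_0\subset\sQ_1\subset\cdots\subset\sQ_s=\sQ$, with
the following properties.
\begin{enumerate}
\item The map $T_j/T_{j-1}\to H^0(X,\sQ_j/\sQ_{j-1})$ is injective, and the
pair $(T_j/T_{j-1},\sQ_j/\sQ_{j-1})$ satisfies the hypothesis of
Corollary~\ref{c1}.
\item The numbers $d_j=\dim(T_j/T_{j-1})/\rank(\sQ_j/\sQ_{j-1})$ satisfy
$d_1>d_2>\cdots>d_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $V\to H^0(X,\sQ)$ is injective, since its composite with
$H^0(X,\sQ)\to H^0(X,L)$ is the identity. We use only this injectivity and
the equivariance of the surjection $V\tensor\sO_X\to\sQ$.

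For a subspace $T\subseteq V$, let $u(T)$ be the rank of the subsheaf of $\sQ$
generated by $T$. Then $u(T)>0$ for $T\neq 0$, and
$$u(T+T')+u(T\cap T')\leq u(T)+u(T').$$
Let $d_1$ be the maximum of $(\dim T)/u(T)$ over all $T\neq 0$, and put
$g(T)=d_1u(T)-\dim T$. Then $g\geq 0$, and $g$ satisfies the same inequality
as $u$. So the subspaces on which $g$ vanishes are closed under sums, and
there is a largest one, $T_1\neq 0$. By uniqueness $T_1$ is $G$-stable.
Therefore it generates a homogeneous subbundle $\sQ_1\subseteq\sQ$. The pair
$(T_1,\sQ_1)$ satisfies the hypothesis of Corollary~\ref{c1}, by the
definition of $d_1$.

If some $v\in V\setminus T_1$ were a section of $\sQ_1$, we would have
$g(T_1+kv)<0$. Hence $V/T_1\to H^0(X,\sQ/\sQ_1)$ is injective. If
$T_1\neq V$, we repeat the construction with $(V/T_1,\sQ/\sQ_1)$, obtaining
$T_2$, $\sQ_2$ and $d_2$. By the maximality of $T_1$,
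$$0<g(T_2)=(d_1-d_2)\rank(\sQ_2/\sQ_1),$$
so $d_2<d_1$. The lemma follows by induction on the dimension.
\end{proof}

\begin{proposition}\label{p2}
If $0\neq\sW\subsetneqq\sV_L$ is a homogeneous subbundle, then
$\mu_L(\sW)<\mu_L(\sV_L)$.
\end{proposition}

\begin{proof}
Let $\sQ=(V\tensor\sO_X)/\sW$. Since $\delta(\sW)=-\delta(\sQ)$, we have to
prove that
\begin{equation}\label{e5}
\rank\sW<N\,\delta(\sQ).
\end{equation}
Take the filtration of Lemma~\ref{l3}, and put
$$u_j=\rank(\sQ_j/\sQ_{j-1}),\qquad \nu_j=c_1(\sQ_j/\sQ_{j-1})/u_j .$$
Each $\nu_j$ is dominant, because $\sQ_j/\sQ_{j-1}$ is globally generated. We
have
\begin{equation}\label{e6}
\rank\sW=\dim V-\rank\sQ=\sum_j u_j(d_j-1),\qquad
\delta(\sQ)=\sum_j u_j\,\delta(\nu_j).
\end{equation}

\vspace{5pt}
\noindent Case~(1). Suppose that $u_1\leq n$. The base locus of the nonzero
$G$-submodule $T_1\subseteq V$ is a proper $G$-stable subset of $X$, so it is
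empty. Lemma~\ref{l2} therefore applies to $T_1$ and $\sQ_1$, and gives
$\delta(\sQ)\geq\delta(\sQ_1)\geq 1$. Since $\rank\sW<N$, this proves
(\ref{e5}).

\vspace{5pt}
\noindent Case~(2). Suppose that $u_1\geq n+1$. Then
$d_j\leq d_1\leq (N+1)/(n+1)$ for every $j$, and in particular
$$d_j-1<N/n .$$
Also $d_j\leq\chi(\nu_j)$, by Corollary~\ref{c1}. For each $j$ there are three
possibilities.
\begin{enumerate}
\item[(i)] $\delta(\nu_j)\geq 1/n$. Then $d_j-1<N/n\leq N\delta(\nu_j)$.
\item[(ii)] $0<\delta(\nu_j)<1/n$. Then the nonnegative numbers
$(\nu_j)_\alpha/\lambda_\alpha$, for $\alpha\in\Phi_X$, have sum less than
$1$, so each of them is less than $1$. By Lemma~\ref{l1},
$$d_j-1\leq\chi(\nu_j)-1<N\delta(\nu_j).$$
\item[(iii)] $\delta(\nu_j)=0$. Then $\nu_j=0$, and
$d_j-1\leq\chi(0)-1=0=N\delta(\nu_j)$.
\end{enumerate}
Since $\rank\sW>0$, the first formula in (\ref{e6}) shows that (iii) does not
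hold for all $j$. Multiplying these inequalities by $u_j$ and adding, we
obtain (\ref{e5}).
\end{proof}

\section{Main results}

\noindent{\it Proof of Theorem~\ref{t1}}.\quad
(1) The Harder--Narasimhan filtration of $\sV_L$ is unique, so it consists of
homogeneous subbundles. By Proposition~\ref{p2}, $\sV_L$ is $L$-semistable.

Next we show that $\sV_L$ is a direct sum of stable sheaves. Consider all the
saturated stable subsheaves of $\sV_L$ of slope $\mu_L(\sV_L)$. They are
reflexive. Their sum is nonzero and $G(k)$-invariant. It has slope at least
$\mu_L(\sV_L)$, being a quotient of a finite direct sum of them. By
Proposition~\ref{p2}, this sum is all of $\sV_L$.

Choose among these subsheaves a maximal family $\sS_1,\ldots,\sS_t$ whose sum
$\sS$ is direct, and let $\bar\sS$ be the saturation of $\sS$ in $\sV_L$. The
quotient $\sV_L/\bar\sS$ is zero, or is semistable of slope $\mu_L(\sV_L)$. So
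a map to it from a stable sheaf of that slope is zero or injective. By the
maximality of the family, each of our stable subsheaves maps to zero. Hence
$\bar\sS=\sV_L$. Now $\sS\subseteq\sV_L$ is an inclusion of reflexive sheaves
of the same rank and degree. It is an isomorphism in codimension one, and
therefore $\sV_L=\sS_1\oplus\cdots\oplus\sS_t$.

It remains to see that $\sV_L$ is simple, which forces $t=1$. A general member
of $|L|$ is smooth and connected, as $n\geq 2$, and $H^1(X,\sO_X)=0$. Hence
$H^1(X,L^{-1})=0$. By (\ref{e1}), every endomorphism of $\sV_L$ then extends
to an endomorphism $\phi$ of $V\tensor\sO_X$. This induces a scalar $a$ on
$L$, so $\phi-a$ maps $V\tensor\sO_X$ into $\sV_L$. But $H^0(X,\sV_L)=0$, so
$\phi=a$. Thus $\sV_L$ is stable.

\vspace{5pt}
(2) This follows from (1) and from (a) of Section~2, since
$\mu_{\max}(\Omega^1_X)<0$.

\vspace{5pt}
(3) The first Chern class of a homogeneous subbundle of $V\tensor\sO_X$ is
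determined by the weights of its fibre at the base point, and these form a
submultiset of the weights of $V$. So only finitely many pairs
$(\rank\sW,c_1(\sW))$ occur in Proposition~\ref{p2}. Its strict inequalities
therefore persist for every rational polarization $H$ sufficiently close to
$\lambda$. For such $H$ the bundle $\sV_L$ is $H$-semistable, by the
uniqueness of the Harder--Narasimhan filtration. By (a) and (b) of Section~2,
so is $\bigwedge^r\sV_L$.

Let $r$ and $A$ be as in the statement, and suppose that
$\bigwedge^r\sV_L\tensor A$ has a nonzero section. Put
$$\beta=c_1(A)-\frac rN\,\lambda .$$
By hypothesis $\delta(\beta)\leq 0$. The $H$-slope of
$\bigwedge^r\sV_L\tensor A$ is $\beta\cdot H^{n-1}$, so semistability gives
$\beta\cdot H^{n-1}\geq 0$ for all rational $H$ near $\lambda$. Take
$H=\lambda+\epsilon\beta$ with $\epsilon>0$ small and rational. If
$\beta\neq 0$, then (\ref{e3}) yields
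$$0\leq\sum_{\alpha\in\Phi_X}
\frac{\beta_\alpha}{\lambda_\alpha+\epsilon\beta_\alpha}
<\sum_{\alpha\in\Phi_X}\frac{\beta_\alpha}{\lambda_\alpha}
=n\,\delta(\beta)\leq 0,$$
which is absurd. Hence $c_1(A)=(r/N)\lambda$. By Lemma~\ref{l1},
$$h^0(X,A)=\chi\Bigl(\frac rN\lambda\Bigr)<1+r .$$
So $h^0(X,A)\leq r$, and the existence of the section contradicts (e) of
Section~2. \hfill$\Box$

\begin{remark}\label{r1}
Suppose that $X$ has Picard rank at least two, and let $\omega$ be one of the
fundamental weights in $\Pic X$. Multiplication by a nonzero section of
$L_{\lambda-\omega}$ embeds $\sV_{L_\omega}$ in $\sV_L$. Let
$H=\lambda+t\omega$. As $t\to\infty$, the sum
$\sum_{\alpha\in\Phi_X}\omega_\alpha/H_\alpha$ tends to $0$. On the other hand
$\sum_{\alpha\in\Phi_X}\lambda_\alpha/H_\alpha\geq 1$, since $\Phi_X$ contains
a simple root $\alpha$ with $\omega_\alpha=0$. By (\ref{e3}), the subsheaf
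$\sV_{L_\omega}$ destabilizes $\sV_L$ with respect to $H$ for $t\gg 0$.

The polarization $L$ can even be arbitrarily close to a destabilizing one. On
$\bP^1\times\bP^1$ take $L=\sO(1,a)$ and $H=(1,a+\epsilon)$ with
$\epsilon\geq 0$. Then
$$\mu_H(\sV_L)=-\frac{2a+\epsilon}{2a+1},$$
while the subsheaf $\sV_{\sO(0,a)}\cong\sO(0,-1)^{\oplus a}$ has $H$-slope
$-1$. So $\sV_L$ is stable for the polarization $\sO(1,a)$ and unstable for
$\sO(1,a+2)$.

Finally, the hypothesis $n\geq 2$ is needed, since on $\bP^1$ one has
$\sV_{\sO(d)}\cong\sO(-1)^{\oplus d}$.
\end{remark}

\end{document}
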